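# A short proof of the rapid stabilization of the linearized water tank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron, Hayat, Xiang and Zhang proved that the water tank, linearized around a small enough constant acceleration $\gamma$, is stabilized at any prescribed rate $\mu$ by an explicit proportional-integral feedback. We prove their theorem with three elementary lemmas. Multiplying each Fourier coefficient of the state by an explicit number turns the tank into a canal controlled by the inflow at one end, and turns their feedback into a damping boundary condition. The proof gives the explicit threshold $\gamma<4\mu/\sinh(6\mu L)$. Combined with a known result on boundary control, it also gives finite-time stabilization for every $0<\gamma<2/L$.

## 1. The theorem

### 1.1 The system

Let $L>0$ and $0<\gamma<2/L$. The steady depth is $H(x)=1-\gamma(x-L/2)$. Put $H_0=H(0)$ and $H_L=H(L)$, so that $0<H_L<1<H_0$ and $H_0+H_L=2$. The linearized tank, with the standing mass condition of [1], is

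$$
h_t+(Hv)_x=0,\qquad v_t+h_x=u(t),\qquad v(t,0)=v(t,L)=0,\qquad \int_0^L h\,dx=0. \tag{1}
$$

A wave crosses the tank in time

$$
\tau=\int_0^L\frac{dx}{\sqrt H}=\frac{2L}{\sqrt{H_0}+\sqrt{H_L}}\le\sqrt2\,L .
$$

Let $\mathcal E=L^2(0,L;\mathbb C^2)$, with the energy product $\langle (p,w),(h,v)\rangle=\int_0^L(p\bar h+Hw\bar v)\,dx$. Let $P(h,v)=(-(Hv)',-h')$. For $z=(p,w)$ and $y=(h,v)$ in $H^1\times H^1$, integration by parts gives

$$
\langle Pz,y\rangle+\langle z,Py\rangle=-\big[H(w\bar h+p\bar v)\big]_0^L. \tag{2}
$$

The restriction $A$ of $P$ to $D=H^1\times H^1_0$ is skew-adjoint, by (2) and the definition of weak derivatives. Its graph norm is equivalent to the $H^1$ norm, so its resolvent is compact. Hence $\mathcal E$ has an orthonormal basis of eigenvectors $e_n=(h_n,v_n)$, with $Ae_n=i\omega_ne_n$ and $\omega_n\in\mathbb R$:

$$
(Hv_n)'=-i\omega_nh_n,\qquad h_n'=-i\omega_nv_n,\qquad v_n(0)=v_n(L)=0. \tag{3}
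$$

A solution of (3) is determined by $h_n(0)$. So the eigenvalues are simple, and we may take $h_n(0)>0$. Then $h_n$ is real and $v_n$ is purely imaginary. We index by $n\in\mathbb Z$ so that

$$
\omega_{-n}=-\omega_n,\qquad e_{-n}=\bar e_n=(h_n,-v_n),\qquad e_0=(L^{-1/2},0).
$$

The control acts on the mode $n\ne0$ through the coefficient

$$
b_n=\langle(0,1),e_n\rangle=\int_0^LH\bar v_n\,dx .
$$

Series in $n$ always mean limits of the sums over $|n|\le N$.

### 1.2 The feedback

Given $\mu>0$, put $\kappa=\sqrt{H_0}\,\tanh(4\mu L)$. The feedback of [1] is

$$
u=-\kappa\sum_{n\ne0}\frac{h_n(0)^2}{b_n}\,\langle(h,v),e_n\rangle+u_2,\qquad u_2'=-\frac{\kappa}{L}\,u. \tag{4}
$$

This is the law constructed in [1, Proposition 3.4], written in the variables $(h,v)$. Its transcription in [1, Theorem 1.1] contains misprints. Section 4 carries out the change of variables and lists them.

Write $u_2=-\kappa m/L$, so that $m'=u$. The state is $Y=(y,m)$, where $y=(h,v)$, and the state space is

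$$
X=\Big\{(h,v)\in D:\int_0^Lh\,dx=0\Big\}\times\mathbb C,\qquad \|Y\|_X^2=\|y\|_{H^1}^2+|m|^2 .
$$

The mass condition says that $\langle y,e_0\rangle=0$. This frees the index $0$, which we assign to the integrator:

$$
Y_n=\langle y,e_n\rangle\quad(n\ne0),\qquad Y_0=m,\qquad b_0=1 .
$$

Equations (1) and (4) become

$$
Y'=M(Y,u):=\big(Ay+(0,u),\,u\big),\qquad u=KY:=-\kappa\sum_{n\in\mathbb Z}\frac{h_n(0)^2}{b_n}\,Y_n .
$$

The form $K$ is unbounded on $X$. As in [1], the closed loop is understood in the semigroup sense. Define

$$
GY=M(Y,KY),\qquad D(G)=\{Y\in X:\ KY\text{ converges and }M(Y,KY)\in X\}.
$$

A *solution* is a function $Y\in C([0,\infty);X)$ that satisfies the time-integrated equation $Y(t)-Y(0)=G\int_0^tY(s)\,ds$ for all $t$. If $G$ generates a $C_0$-semigroup, each initial state in $X$ has exactly one solution, namely $e^{tG}Y(0)$ [12, Proposition II.6.4].

**Theorem 1.** *Let $\mu>0$ and $0<\gamma<2/L$. Then all $b_n$ are nonzero, and $G$ generates an exponentially stable $C_0$-semigroup on $X$. Real data give real solutions, and every solution satisfies (1) with a control $u\in L^2(0,\infty)$. If moreover*

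$$
\gamma<\tilde\gamma:=\frac{4\mu}{\sinh(6\mu L)},
$$

*then there is a constant $C$ such that every solution satisfies*

$$
\|(h,v)(t)\|_{H^1}+|u_2(t)|\le Ce^{-\mu t}\big(\|(h,v)(0)\|_{H^1}+|u_2(0)|\big),\qquad t\ge0 .
$$

Note that $\tilde\gamma<2/L$. Taking $u_2(0)=0$, as in [1], gives the main theorem of that paper.

### 1.3 Earlier work and what is new

The model is due to Dubois, Petit and Rouchon [2]. For $\gamma=0$ it is not controllable. The law (4), the integrator, and the idea of comparing the tank with a boundary-damped system are due to Coron, Hayat, Xiang and Zhang [1]. They proved decay at rate $\mu$ for $\gamma$ below an unspecified threshold.

To my knowledge, theirs is the only existing proof. The later general theorems on Fredholm backstepping [3, 4, 5] require eigenvalues growing like $n^\alpha$ with $\alpha>1$, whereas $\alpha=1$ here. Gramian methods [6, 7] and spectral assignment [8, 9] construct feedbacks from a controllability hypothesis. For the tank, that hypothesis is the subject of [1, §4], and these methods do not analyse the law (4).

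The main contribution of this note is the proof. In [1], the transformation to the damped system is required to preserve the control profile (the condition "$TB=B$"). We let it send the distributed control to a *boundary* control instead. It can then be taken diagonal in the orthonormal basis $(e_n)$.

| Step | In [1] | Here |
|---|---|---|
| Size of $b_n$ | Analytic perturbation theory, uniformly in $n$ (§4.1) | One integration by parts and one monotone quantity |
| Isomorphism | Kernel equations, Riesz bases, controllability of the target (§§4.2, 5) | A diagonal operator |
| Closed-loop generator | An equiconvergence theorem, regularity of the feedback, closed-loop eigenvectors (§6, Appendix B) | Formula (2) and the embedding $H^1\subset C^0$ |
| Decay of the target | Lyapunov weights from a Riccati equation (§3.2) | Explicit weights |

The proof of Theorem 1 uses no result of [1], no controllability theorem and no eigenvalue asymptotics. Its ingredients are classical. The monotone quantity is Sonin's [10, §7.31], rescaling modal coordinates is familiar from canonical forms [8], and exponentially weighted energies are standard [11].

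Three conclusions also go beyond [1]:

- the explicit threshold $\tilde\gamma$, a question raised in [1, §7];
- exponential stability under (4) for all $0<\gamma<2/L$;
- finite-time stabilization for all $0<\gamma<2/L$, with a modified law (Theorem 2).

## 2. Proof of Theorem 1

### 2.1 The control coefficients

**Lemma 1.** *For every $n\ne0$,*

$$
0<H_0-\sqrt{H_0H_L}\ \le\ \frac{|\omega_nb_n|}{h_n(0)}\ \le\ H_0+\sqrt{H_0H_L}.
$$

*Proof.* Conjugating the second equation of (3) gives $h_n'=i\omega_n\bar v_n$. Also $H'=-\gamma$, and $\int_0^Lh_n\,dx=0$ because $e_n\perp e_0$. Therefore

$$
i\omega_nb_n=\int_0^LHh_n'\,dx=H_Lh_n(L)-H_0h_n(0).
$$

By (3) again,

$$
\big(Hh_n^2+|Hv_n|^2\big)'=-\gamma h_n^2+2Hh_nh_n'-2Hh_n\operatorname{Re}(i\omega_n\bar v_n)=-\gamma h_n^2\le0 .
$$

Since $v_n$ vanishes at both ends, $H_Lh_n(L)^2\le H_0h_n(0)^2$. Equivalently, $H_L|h_n(L)|\le\sqrt{H_0H_L}\,h_n(0)$. The triangle inequality finishes the proof. ∎

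The coordinates $Y_n$ identify $X$, up to equivalence of norms, with the space of sequences such that $|Y_0|^2+\sum_{n\neq0}\omega_n^2|Y_n|^2<\infty$. By Lemma 1, $|h_n(0)/b_n|$ is comparable to $|\omega_n|$, uniformly in $n\ne0$. Hence

$$
TY=\sum_{n\in\mathbb Z}\frac{h_n(0)}{b_n}\,Y_n\,e_n
$$

defines an isomorphism $T:X\to\mathcal E$. It commutes with complex conjugation, because $e_{-n}=\bar e_n$ and $b_{-n}=\bar b_n$.

### 2.2 The tank is a canal controlled at one end

**Lemma 2.** *Let $Y\in X$, $u\in\mathbb C$ and $z=(p,w)=TY$. Then $M(Y,u)\in X$ if and only if*

$$
z\in H^1\times H^1,\qquad H_0w(0)=u,\qquad w(L)=0. \tag{5}
$$

*In that case*

$$
TM(Y,u)=Pz\qquad\text{and}\qquad\sum_{n\in\mathbb Z}\frac{h_n(0)^2}{b_n}\,Y_n=p(0). \tag{6}
$$

*Proof.* Put $z_n=\langle z,e_n\rangle$. The vector $Ay+(0,u)$ lies in $\mathcal E$ and is orthogonal to $e_0$. The coordinates of $M(Y,u)$ are $i\omega_nY_n+b_nu$, for all $n\in\mathbb Z$. By Lemma 1, $M(Y,u)\in X$ if and only if the sequence

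$$
d_n=\frac{h_n(0)}{b_n}\,(i\omega_nY_n+b_nu)=i\omega_nz_n+h_n(0)u
$$

is square summable, and then $TM(Y,u)=\sum d_ne_n$. On the other hand, (2) shows that every $\zeta$ satisfying the conditions (5) obeys

$$
\langle P\zeta,e_n\rangle=i\omega_n\langle\zeta,e_n\rangle+h_n(0)u. \tag{7}
$$

If $z$ satisfies (5), then $d_n=\langle Pz,e_n\rangle$ by (7). So $M(Y,u)\in X$ and $TM(Y,u)=Pz$.

Conversely, suppose that $(d_n)\in\ell^2$. The function $\zeta=\big(0,\,u(1-x/L)/H_0\big)$ satisfies (5). By (7), the sequence $i\omega_n\langle z-\zeta,e_n\rangle=d_n-\langle P\zeta,e_n\rangle$ is square summable. Thus $z-\zeta\in D$, and $z$ satisfies (5).

It remains to sum the series. Since $e_{-n}=(h_n,-v_n)$, the contributions of $w$ to the terms $n$ and $-n$ cancel:

$$
\sum_{|n|\le N}\frac{h_n(0)^2}{b_n}\,Y_n=\sum_{|n|\le N}z_nh_n(0)=\sum_{|n|\le N}\langle(p,0),e_n\rangle\,h_n(0).
$$

Now $(p,0)\in D$, so its eigenfunction expansion converges in the graph norm of $A$. It therefore converges in $H^1$, and hence uniformly. The last sum thus tends to $p(0)$. ∎

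Let $A_\kappa$ be the restriction of $P$ to

$$
D(A_\kappa)=\{(p,w)\in H^1\times H^1:\ H_0w(0)=-\kappa p(0),\ w(L)=0\}.
$$

If $Y\in D(G)$, apply Lemma 2 with $u=KY$. It gives $H_0w(0)=KY=-\kappa p(0)$, so $TY\in D(A_\kappa)$ and $TGY=A_\kappa TY$.

If $TY\in D(A_\kappa)$, apply Lemma 2 with $u=H_0w(0)$. It shows that $M(Y,u)\in X$ and that $KY$ converges to $-\kappa p(0)=u$. So $Y\in D(G)$.

We have proved that

$$
G=T^{-1}A_\kappa T,\qquad\text{with equality of domains.} \tag{8}
$$

### 2.3 Decay of the damped canal

**Lemma 3.** *The operator $A_\kappa$ generates a contraction semigroup on $\mathcal E$. For $0<\lambda\le4\mu L/\tau$,*

$$
\|e^{tA_\kappa}\|\le e^{2\lambda\tau}e^{-r(\lambda)t},\qquad r(\lambda)=\lambda-\frac{\gamma\sinh(2\lambda\tau)}{4\sqrt{H_0}} .
$$

*Proof.* The domain is dense, and (2) gives

$$
\operatorname{Re}\langle A_\kappa z,z\rangle=-\kappa|p(0)|^2. \tag{9}
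$$

In particular $I-A_\kappa$ is injective. Solving $(I-A_\kappa)z=f$ amounts to solving two linear equations for the two integration constants of an ODE, so $I-A_\kappa$ is also surjective. The Lumer–Phillips theorem gives the contraction semigroup.

The coefficients are real, so it suffices to prove the estimate for real data in $D(A_\kappa)$. Then $z=(p,w)$ is continuous in $H^1$ and continuously differentiable in $L^2$. Put

$$
c=\sqrt H,\qquad \sigma(x)=\int_x^L\frac{ds}{c(s)},\qquad R_\pm=p\pm cw .
$$

The equation $z_t=Pz$ reads

$$
\partial_tR_\pm=\mp c\,\partial_xR_\pm-\tfrac12c'(R_+-R_-). \tag{10}
$$

Consequently $\partial_t(R_\pm^2)=\mp\partial_x(cR_\pm^2)\pm c'R_+R_-$. Define

$$
V=\int_0^L\big(e^{2\lambda\sigma}R_+^2+e^{-2\lambda\sigma}R_-^2\big)\,dx .
$$

Since $R_+^2+R_-^2=2(p^2+Hw^2)$ and $0\le\sigma\le\tau$,

$$
2e^{-2\lambda\tau}\|z\|^2\le V\le2e^{2\lambda\tau}\|z\|^2. \tag{11}
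$$

Using $\sigma'=-1/c$ and $c'=-\gamma/(2c)$, we integrate by parts to get

$$
V'=-2\lambda V-\Big[c\big(e^{2\lambda\sigma}R_+^2-e^{-2\lambda\sigma}R_-^2\big)\Big]_0^L-\gamma\int_0^L\frac{\sinh(2\lambda\sigma)}{c}\,R_+R_-\,dx .
$$

At $x=L$ we have $\sigma=0$ and $R_+=R_-$, so the boundary contribution vanishes. At $x=0$ we have $\sigma=\tau$ and $cw=-\tanh(4\mu L)\,p$, that is, $R_+=e^{-8\mu L}R_-$. The contribution there is

$$
c\,R_-^2\big(e^{2\lambda\tau-16\mu L}-e^{-2\lambda\tau}\big)\le0,
$$

because $\lambda\tau\le4\mu L$.

In the integral, $2|R_+R_-|\le e^{2\lambda\sigma}R_+^2+e^{-2\lambda\sigma}R_-^2$. Moreover $c=\sqrt{H_L}+\gamma\sigma/2$, so both $\sinh(2\lambda\sigma)/\sigma$ and $\sigma/c$ increase with $\sigma$. Their product is therefore at most $\sinh(2\lambda\tau)/\sqrt{H_0}$.

Hence $V'\le-2r(\lambda)V$, and (11) gives the estimate. ∎

### 2.4 Conclusion

By (8) and Lemma 3, $G$ generates the semigroup $T^{-1}e^{tA_\kappa}T$. This semigroup preserves real data, and

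$$
\|Y(t)\|_X\le\|T\|\,\|T^{-1}\|\,e^{2\lambda\tau}e^{-r(\lambda)t}\,\|Y(0)\|_X\qquad(0<\lambda\le4\mu L/\tau).
$$

If $\gamma<\tilde\gamma$, take $\lambda=2\mu$. This is allowed, since $\lambda\tau\le3\mu L$. As $H_0>1$,

$$
r(2\mu)\ge2\mu-\tfrac14\gamma\sinh(6\mu L)>\mu .
$$

For arbitrary $\gamma\in(0,2/L)$, let $\lambda\to0$. Then

$$
\frac{r(\lambda)}{\lambda}\to1-\frac{\gamma\tau}{2\sqrt{H_0}}=\sqrt{H_L/H_0}>0,
$$

so the semigroup is exponentially stable.

Finally, let $Y(0)\in D(G)$ and $z=TY$. The control is $u=-\kappa p(t,0)$, and (9) gives $\int_0^\infty|u|^2dt\le\frac\kappa2\|TY(0)\|^2$. So the map $Y(0)\mapsto u$ extends continuously from $X$ to $L^2(0,\infty)$. By density, (1) holds for every solution. Theorem 1 is proved. ∎

## 3. Finite-time stabilization without smallness

Lemma 2 does not involve the feedback, so it also transfers other boundary feedbacks from the canal to the tank. This section is not needed for Theorem 1.

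**Theorem 2.** *Let $0<\gamma<2/L$. There is a bounded linear form $\ell$ on $\mathcal E$, real on real functions, with the following property. For the feedback*

$$
u=-\sqrt{H_0}\sum_{n\in\mathbb Z}\frac{h_n(0)^2}{b_n}\,Y_n+\ell(TY),\qquad m'=u, \tag{12}
$$

*the closed-loop operator, defined as in §1.2, generates a $C_0$-semigroup on $X$ that vanishes for $t\ge2\tau$. In particular, this one law achieves every decay rate.*

We use the following result of Coron, Vazquez, Krstic and Bastin [13, §3 and Appendix].

> Let $\epsilon_1,\epsilon_2>0$ and $g_1,g_2$ be smooth real functions on $[0,1]$. Consider
> $$\alpha_t=-\epsilon_1\alpha_\xi+g_1\beta,\qquad\beta_t=\epsilon_2\beta_\xi+g_2\alpha,\qquad\alpha(t,0)=\beta(t,0),\qquad\beta(t,1)=U(t).$$
> There are continuous real functions $k_1,k_2$ such that, for $U=\int_0^1(k_1\alpha+k_2\beta)\,d\xi$, an invertible Volterra transformation with $C^1$ kernel maps this system to the one with $g_1=g_2=0$ and $U=0$.

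Consequently the closed-loop operator, defined on the $H^1$ functions satisfying both boundary conditions, generates a $C_0$-semigroup on $L^2$. This semigroup vanishes for $t\ge\int_0^1(1/\epsilon_1+1/\epsilon_2)\,d\xi$.

*Proof of Theorem 2.* By (10), the functions $S_\pm=\sqrt c\,R_\pm$ satisfy

$$
\partial_tS_\pm=\mp c\,\partial_xS_\pm\pm\tfrac12c'S_\mp .
$$

The condition $w(L)=0$ means $S_-(L)=S_+(L)$. So the quoted result applies with $\xi=1-x/L$, $(\alpha,\beta)=(S_-,S_+)$ and $\epsilon_1=\epsilon_2=c/L$. The extinction time is $2\tau$.

The resulting feedback prescribes $S_+(0)$ as a bounded real linear form of $z$. We can therefore write it as

$$
H_0w(0)=-\sqrt{H_0}\,p(0)+\ell(z).
$$

By Lemma 2, exactly as in the proof of (8), $T$ conjugates the tank with feedback (12) to the canal with this boundary condition. ∎

## 4. Identification of (4) with the law of [1]

In [1], the feedback is constructed in Riemann coordinates (Proposition 3.4, applied with $4\mu$ in place of $\mu$). It is transcribed to the variables $(h,v)$ in Appendix C.

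In the notation of [1, §1.3], $L_\gamma=\tau$. The space variable is $\xi=(L/\tau)\int_0^xH^{-1/2}$, and the rescaled control is $u_\gamma=(\tau/L)u$. Put $E=\exp\int\delta=(H/H_0)^{3/4}$. The control profile and the eigenvectors are

$$
\mathcal I=E\,(1,1),\qquad f_n=E\Big(v_n+\frac{h_n}{\sqrt H},\ v_n-\frac{h_n}{\sqrt H}\Big)\quad(n\ne0),
$$

and $f_0$ is the unit vector proportional to $H^{1/4}(1,-1)$. With $\theta=\tanh(4\mu L)$, the law of [1] is

$$
\langle f_n,F\rangle=-2\theta\,\frac{f_{n,1}(0)^2}{\int_0^L\mathcal I\cdot\bar f_n\,d\xi}\quad(n\ne0),\qquad\langle f_0,F\rangle=-2\theta\,\frac{f_{0,1}(0)^2}{\nu}.
$$

The first formula defines the same feedback under any real rescaling of $f_n$. Scalar products are taken without the prefactor $1/(2L)$ of [1, §1.4], as they are in the integrations by parts of [1, §5] and in its Appendix C.

Direct substitution gives, for $n\neq0$,

$$
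f_{n,1}(0)^2=\frac{h_n(0)^2}{H_0},\qquad\int_0^L\mathcal I\cdot\bar f_n\,d\xi=\frac{2L}{\tau H_0^{3/2}}\,b_n,\qquad f_{0,1}(0)^2=\frac{\tau\sqrt{H_0}}{2L^2}.
$$

So, in physical time, the gain on the mode $n\ne0$ and the gain of the integrator are

$$
\frac L\tau\langle f_n,F\rangle=-\kappa\,\frac{h_n(0)^2}{b_n},\qquad\frac{\nu L}{\tau}\langle f_0,F\rangle=-\frac\kappa L .
$$

This is exactly (4). The parameter $\nu$ cancels, so every $\nu\ne0$ works.

In the format of [1, Theorem 1.1], the gain on the mode $n\neq0$ is

$$
-\frac{\tanh(4\mu L)}{H_0}\,\frac{h_n(0)^2}{\int_0^LH^{-1/2}E^2\,\bar v_n\,dx}.
$$

The arXiv statement prints $(L/L_\gamma)\,E\,v_n$ in place of $E^2\bar v_n$. One factor $E$ and the conjugation are lost in Appendix C, where $\langle\mathcal I,f_n\rangle$ is replaced by $\int(f_{n,1}+f_{n,2})$. The factor $L/L_\gamma$ cancels when $u_\gamma$ is converted to $u$. That statement also misprints $L_\gamma$, which is defined correctly in [1, §1.3]. Theorem 1, like the proof in [1], concerns the correctly transcribed law.
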